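# Horn's problem for general β and root spaces of Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this paper is the product of multivariable Bessel functions of type A. These functions $J(a,z)$ depend on two vectors $a,z\in\mathbb C^N$ and on a parameter $\theta=\beta/2>0$. They are the limits of Jack polynomials for large partitions. For real $a,b$ there is a symmetric distribution $\mu_{a,b}$ of compact support [Tr] with

$$J(a,z)\,J(b,z)=\int J(c,z)\,\mu_{a,b}(dc).\tag{1.1}$$

It lives on the hyperplane $\sum c_i=\sum a_i+\sum b_i$. For decreasing $a,b,c$ in general position we write its density, up to a constant, as

$$\frac{\Delta(c)}{(\Delta(a)\Delta(b))^{2\theta-1}}\;K,\qquad \Delta(a)=\prod_{i<j}(a_i-a_j),$$

and call $K$ the *volume function*. For $N=2$ it is a multiple of the $(2\theta-2)$-th power of the area of the triangle with sides $a_1-a_2$, $b_1-b_2$, $c_1-c_2$.

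For $\theta=\frac12,1,2$, the distribution $\mu_{a,b}$ is the law of the spectrum of $A+B$. Here $A$ and $B$ are independent, uniformly distributed real symmetric, Hermitian or quaternionic matrices with spectra $a$ and $b$. Finding $K$ is thus the quantitative form of Horn's problem. There are explicit formulas for $\theta=1$ and all $N$ [Zu], for $\theta=2$ and $N\le4$, and for $\theta=\frac12$ and $N\le3$ [CZ]. For these three parameters the possible singularities of $K$ were located in [CMZ].

The same three values belong to the classical multiplicity free spaces in Knop's paper [Kn]. That paper illustrates how a theory of spherical functions can survive at parameters for which there is no group. Commuting operators take the place of the group: those of Sekiguchi and Debiard for one spectrum, and Knop's semisymmetric operators for two interlacing spectra. Products involve three spectra, and there much less is known beyond Pieri formulas. In particular, it is open whether the Jack structure constants are nonnegative [St], and whether $\mu_{a,b}$ is a positive measure [R3], [GM].

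We show that the structure which governs products, for all $N$ and all $\theta$, is a Kac–Moody algebra. Let $\mathfrak g$ be the algebra whose Dynkin diagram has a central vertex and three legs of $N-1$ vertices each. Let $\nu$ have the coefficients $1,2,\dots,N$ along each leg, ending at the centre. The three spectra define a linear form $\zeta$ on the root lattice with $\zeta(\nu)=0$. Our main result, Theorem 5.3, says that there is a function $\Psi(\zeta)$ with values in the root space $\mathfrak g_\nu$ such that

$$d\Psi=\frac\theta2\sum_{0<\gamma<\nu}\frac{d\zeta(\gamma)}{\zeta(\gamma)}\;C_\gamma\Psi
\qquad\text{and}\qquad K=\theta^{\,n-1}\,\ell_\zeta(\Psi).\tag{1.2}$$

Here $n$ is the height of $\nu$, the operator $C_\gamma$ is the term of the Casimir operator belonging to $\gamma$, and $\ell_\zeta$ is an explicit linear form, rational in $\zeta$. Neither $C_\gamma$ nor $\ell_\zeta$ depends on $\theta$.

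Thus the volume function comes from an explicit Fuchsian system whose rank is a root multiplicity. This appears to be new even for real symmetric matrices. The theorem holds for any number of summands with any multiplicities of eigenvalues. Some cases with two summands are:

| spectra | $\mathfrak g$ | $\nu$ | rank of (1.2) |
|---|---|---|---|
| $N=2$ | $D_4$ | highest root | $1$ |
| $N=3$ | $E_6^{(1)}$ | null root | $6$ |
| $N\ge4$ | $T_{N,N,N}$, indefinite | root of norm $3N-N^2$ | $\dim\mathfrak g_\nu$ |
| $b=(b_1,0,\dots,0)$ | $T_{2,N,N}$ | real root | $1$ |

The last line is the case in which $a$ and $c$ interlace, as the odd and even variables do in [Kn].

In section 3 we write $K$ as an oscillatory integral of Selberg type. In section 4 we prove two identities for a rational function with values in $\mathfrak g$. They are combined in section 5 to give (1.2).

Section 6 is about the residues $C_\gamma$. All of them are positive semidefinite for one and the same scalar product. Besides the walls of the Weyl chambers, the poles of (1.2) are exactly the hyperplanes $\sum_{I_1}a_i+\sum_{I_2}b_i=\sum_{I_3}c_i$, where $I_1,I_2,I_3$ have the same size $k$, $0<k<N$. The residue there is $\theta k(N-k)$ times an orthogonal projection. Its rank is the product of the ranks of the systems for $k$ and for $N-k$, which mirrors the recursion in Horn's inequalities.

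Several ingredients come from elsewhere.

- Star shaped quivers were used for Horn's inequalities in [CG], and they appear in gauge theory in [BTX].
- The integral along one leg is a continuous version of the formula for Jack polynomials in [AMOS].
- The function of section 4 is a form of the Schechtman–Varchenko weight function [SV].
- Equations of the shape (1.2) are called dynamical or Casimir equations [FMTV], [MT], [AT]. Their role in the quantum cohomology of quiver varieties [MO] suggested looking for them here.
- Felder, Markov, Tarasov and Varchenko [FMTV] proved that hypergeometric integrals over twisted cycles solve such equations. Our integral is only oscillatory, so we give a direct proof.

Our contribution is the identification of the volume function with a coefficient of such a solution, and what follows from it.

We do not prove the positivity conjectures mentioned above. The semidefiniteness of the residues yields a Harnack inequality for $\Psi$ (Corollary 6.2) and a reality theorem for the saddle points of the integral (Theorem 6.4). We have not been able to deduce from it the sign of $\ell_\zeta(\Psi)$.

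## 2. The volume function

Fix $\theta>0$. For $x\in\mathbb C^k$ put $|x|=\sum x_i$, and let $\|x\|$ be the Euclidean norm. For real $x$ let $w_k(x)=\prod_{i<j}|x_i-x_j|^{2\theta}$, and put $M_k=\int e^{-\|x\|^2/2}w_k(x)\,dx$.

Let $P_\lambda$ be the Jack polynomials of index $1/\theta$, and let $Q_\lambda$ be the multiples of them for which

$$\sum_\lambda P_\lambda(x)Q_\lambda(z)=\prod_{i,j}(1-x_iz_j)^{-\theta}.\tag{2.1}$$

With $[s]_\lambda=\prod_i\Gamma(s-(i-1)\theta+\lambda_i)/\Gamma(s-(i-1)\theta)$, the Bessel function in $k$ variables is

$$J_k(x,z)=\sum_\lambda\frac{P_\lambda(x)Q_\lambda(z)}{[k\theta]_\lambda}.\tag{2.2}$$

We use the following known facts; see also the survey [RV].

**(J1)** $J_k$ is entire and $J_k(x,z)=J_k(z,x)$. Adding $s$ to all entries of $x$ multiplies $J_k(x,z)$ by $e^{s|z|}$. For real $x$ the modulus of $J_k(x,z)$ is at most $\max_{\pi\in S_k}e^{\langle\pi x,\operatorname{Re}z\rangle}$, and $J_k(x,z)>0$ if $z$ is real too [R2].

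**(J2)** The heat kernel

$$p_\varepsilon(x,y)=M_k^{-2}\int_{\mathbb R^k}J_k(x,\mathrm it)J_k(y,-\mathrm it)\,e^{-\varepsilon\|t\|^2}w_k(t)\,dt$$

is positive and has integral $1$ with respect to $w_k(y)\,dy$. For suitable constants $C,m$ it is at most $C\varepsilon^{-m}\max_\pi e^{-\|\pi x-y\|^2/4\varepsilon}$ [R1].

**(J3)** Let $s>(k-1)\theta$. There is a constant $\Gamma_k(s)>0$ such that for all $\lambda$ and all $\tau$ with $\operatorname{Re}\tau_i>0$,

$$\int_{\mathbb R_{>0}^k}J_k(y,-\tau)P_\lambda(y)\prod_i y_i^{s-(k-1)\theta-1}w_k(y)\,dy=\Gamma_k(s)\,[s]_\lambda\,P_\lambda(\tau^{-1})\prod_i\tau_i^{-s}.$$

This was conjectured by Macdonald and is proved in [BR, §3].

From now on let $N\ge2$, and let $a^1,\dots,a^{m-1}\in\mathbb R^N$ be weakly decreasing. Their sum is the symmetric distribution $\mu$ defined, for symmetric $f\in C_c^\infty(\mathbb R^N)$, by

$$\langle\mu,f\rangle=M_N^{-2}\int\hat f(t)\prod_{s<m}J_N(a^s,\mathrm it)\,w_N(t)\,dt,\qquad \hat f(t)=\int f(c)J_N(c,-\mathrm it)w_N(c)\,dc.$$

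The function $\hat f$ is rapidly decreasing. For $m=3$ we get the distribution in (1.1).

To put all spectra on the same footing, let $c$ be strictly decreasing and put $a^m=(-c_N,\dots,-c_1)$. Define

$$H_\varepsilon(a^1,\dots,a^m)=\int_{\mathbb R^N}\prod_{s=1}^mJ_N(a^s,\mathrm it)\,e^{-\varepsilon\|t\|^2}w_N(t)\,dt.$$

Then $\mu$ is the limit of $M_N^{-2}H_\varepsilon\,w_N(c)\,dc$ for $\varepsilon\to0$.

We fix the multiplicities of the entries of each $a^s$ and attach to them a star shaped graph with vertex set $I$ and centre $*$. Let $a^s$ have the distinct entries $\bar a_1>\dots>\bar a_l$, with multiplicities $n_1,\dots,n_l$. Then the $s$-th leg has $l-1$ vertices besides $*$. For its $k$-th vertex $v$, counted from the free end, we put

$$\nu_v=n_1+\dots+n_k,\qquad\zeta_v=\bar a_k-\bar a_{k+1}.$$

At the centre we put $\nu_*=N$ and $\zeta_*=\sum_sa^s_N$. The free end of the last leg is called $o$. Since $a^m$ has distinct entries, $\nu_o=1$. We also define

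$$\Delta_\theta(a^s)=\prod_{j<k}(\bar a_j-\bar a_k)^{n_j((n_k+1)\theta-1)}.$$

For distinct entries this is $\Delta(a^s)^{2\theta-1}$. By (J1), the product

$$K_\varepsilon(\zeta)=H_\varepsilon(a^1,\dots,a^m)\prod_{s=1}^m\Delta_\theta(a^s)$$

depends only on $\zeta\in\mathbb R^I$.

Let $\mathfrak g$ be the complex Kac–Moody algebra of the graph, with simple roots $\alpha_v$ and Chevalley generators $e_v,f_v$. Its invariant form is normalized by $(e_v|f_v)=1$ and $(\alpha_v|\alpha_v)=2$. We put $\nu=\sum\nu_v\alpha_v$ and $n=\sum\nu_v$, and we regard $\zeta$ as the linear form with $\zeta(\alpha_v)=\zeta_v$. Then $\zeta(\nu)=\sum_s|a^s|$.

For $\gamma$ in the root lattice, $0<\gamma<\nu$ means that $\gamma$ and $\nu-\gamma$ are nonzero and have nonnegative coefficients. We work on the sets

$$U=\{\zeta\mid \zeta_v>0\text{ for }v\ne*,\ \ \zeta(\gamma)\ne0\text{ for }0<\gamma<\nu\},\qquad U_0=\{\zeta\in U\mid\zeta(\nu)=0\}.$$

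No such $\gamma$ is proportional to $\nu$, because $\nu_o=1$. So $U_0$ contains almost all systems of spectra of total trace zero. Its components are convex cones.

## 3. An integral formula

The first step is to raise the number of variables of a Bessel function by an integral. For $k<l$ and $y\in\mathbb R^k$ we write $(y,0)\in\mathbb R^l$ for $y$ followed by zeros.

**3.1. Lemma.** *Let $k<l$, and let $\tau\in\mathbb C^k$, $\sigma\in\mathbb C^l$ satisfy $\operatorname{Re}\tau_i>\operatorname{Re}\sigma_j$ for all $i,j$. Then*

$$\int_{\mathbb R_{>0}^k}J_k(y,-\tau)\,J_l((y,0),\sigma)\prod_iy_i^{(l-k+1)\theta-1}w_k(y)\,dy=\Gamma_k(l\theta)\prod_{i,j}(\tau_i-\sigma_j)^{-\theta}.$$

*Proof:* By (J1), both sides are holomorphic on the given tube. So we may assume that all variables are real and $0<\sigma_j<\tau_i$. Expand $J_l$ by (2.2). Jack polynomials have nonnegative coefficients, so we may integrate term by term. Applying (J3) with $s=l\theta$ cancels the denominators $[l\theta]_\lambda$ and leaves

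$$\Gamma_k(l\theta)\prod_i\tau_i^{-l\theta}\sum_\lambda P_\lambda(\tau^{-1})Q_\lambda(\sigma).$$

Now use (2.1). ∎

**3.2. Lemma.** *Let $k<l$ and $h\in\mathbb R$. Let $x\in\mathbb R^k_{>0}$, let $\operatorname{Re}\sigma_j=h$ for $j=1,\dots,l$, and put $\tau_i=h+1+\mathrm it_i$. Then*

$$\lim_{\varepsilon\to0}\int_{\mathbb R^k}J_k(x,\tau)\prod_{i,j}(\tau_i-\sigma_j)^{-\theta}e^{-\varepsilon\|t\|^2}w_k(t)\,dt=\frac{M_k^2}{\Gamma_k(l\theta)}\,J_l((x,0),\sigma)\prod_ix_i^{(l-k+1)\theta-1}.$$

*The integral is bounded uniformly in $\sigma$, in $\varepsilon\in(0,1]$, and for $x$ in a compact subset of $\mathbb R^k_{>0}$.*

*Proof:* Define a symmetric function $f$ by

$$f(y)=e^{-(h+1)|y|}J_l((y,0),\sigma)\prod_i y_i^{(l-k+1)\theta-1}$$

on $\mathbb R_{>0}^k$, and by $0$ elsewhere. Insert Lemma 3.1 and interchange the integrations. The integral becomes

$$\frac{M_k^2}{\Gamma_k(l\theta)}\,e^{(h+1)|x|}\int p_\varepsilon(x,y)f(y)w_k(y)\,dy.$$

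By (J1), $f$ is dominated by $e^{-|y|}\prod y_i^{(l-k+1)\theta-1}$. This majorant is independent of $\sigma$, integrable against $w_k$, and locally bounded on $\mathbb R_{>0}^k$. Moreover $f$ is continuous there. By (J2), the part of the integral outside any neighbourhood of the orbit $S_kx$ tends to zero. Both assertions follow. ∎

Now we take $\nu_v$ variables for every vertex $v$. Let $V$ be the disjoint union of sets $V_v$ of size $\nu_v$, so that $V$ has $n$ elements. For $p\in V_v$ we write $\alpha_p,e_p,\zeta_p$ for $\alpha_v,e_v,\zeta_v$, and likewise for other quantities attached to vertices.

Let $h_v$ be the distance of $v$ from the centre. For $t\in\mathbb R^V$ put $\sigma_p=h_p+\mathrm it_p$ and

$$\Phi=\prod_{v}\ \prod_{\{p,q\}\subseteq V_v}|t_p-t_q|^{2\theta}\ \prod_{u\to v}\ \prod_{p\in V_u,\,q\in V_v}(\sigma_p-\sigma_q)^{-\theta}.$$

Here $u\to v$ runs through the edges, directed towards the centre. In the last product $\operatorname{Re}(\sigma_p-\sigma_q)=1$, and we use the principal branch. With $\partial_p=-\mathrm i\,\partial/\partial t_p$ we have, almost everywhere,

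$$\partial_p\Phi=\theta\,\Phi\sum_{q\ne p}\frac{(\alpha_p|\alpha_q)}{\sigma_p-\sigma_q}.\tag{3.1}$$

Let $\mathcal R$ be the algebra generated by the $\sigma_p$ and by the fractions $(\sigma_p-\sigma_q)^{-1}$ where $p$ and $q$ belong to adjacent vertices. For $R\in\mathcal R$ and $\varepsilon\in(0,1]^I$ we define

$$\mathcal I_\varepsilon[R](\zeta)=\int_{\mathbb R^V}R\,\Phi\,\exp\Big(\sum_p\zeta_p\sigma_p-\sum_p\varepsilon_pt_p^2\Big)\,dt.$$

**3.3. Proposition.** *Assume $\zeta_v>0$ for $v\ne*$. Let the $\varepsilon_v$, $v\neq*$, tend to zero one at a time, on each leg from the free end towards the centre. Then $\mathcal I_\varepsilon[1]$ tends to $\kappa K_{\varepsilon_*}$, where $\kappa>0$ is a constant. Each of these limits holds pointwise and locally boundedly in $\zeta$.*

*Proof:* Consider one leg, with spectrum $a$. Let $a^{(k)}$ consist of the first $n_1+\dots+n_k$ entries of $a$. Let $\sigma^{(k)}$ be the variables of the $k$-th vertex, the centre being vertex number $l$. We claim that integrating over the first $k-1$ vertices and passing to the limit produces a positive constant times

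$$\Delta_\theta(a^{(k)})\,J(a^{(k)}-\bar a_k,\ \sigma^{(k)}).$$

Here $\bar a_k$ is subtracted from every entry. For $k=1$ this expression is $1$.

Assume the claim for some $k<l$. The exponential factor of the $k$-th vertex turns the Bessel function into $J(x,\sigma^{(k)})$ with $x=a^{(k)}-\bar a_{k+1}$. All entries of $x$ are positive, so Lemma 3.2 gives the claim for $k+1$. The remaining variables still carry their Gaussian factors. Hence the bound in Lemma 3.2 lets us take the limit under the remaining integrals.

When all legs have been treated, the factor $e^{\zeta_*|\sigma^*|}$ turns $\prod_sJ_N(a^s-a^s_N,\sigma^*)$ into $\prod_sJ_N(a^s,\sigma^*)$. Since $h_*=0$, what remains is the definition of $K_{\varepsilon_*}$. ∎

## 4. A rational function with values in $\mathfrak g$

In this section the $\sigma_p$ are indeterminates. For a nonempty subset $S\subseteq V$ with $r$ elements, we define its weight $\alpha_S=\sum_{p\in S}\alpha_p$ and

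$$\Omega_S=\sum_{(p_1,\dots,p_r)}\frac{e_{p_1}e_{p_2}\cdots e_{p_r}}{(\sigma_{p_1}-\sigma_{p_2})(\sigma_{p_2}-\sigma_{p_3})\cdots(\sigma_{p_{r-1}}-\sigma_{p_r})}.$$

The sum is over all orderings of $S$, and the product is taken in the enveloping algebra of $\mathfrak g$. Note that $\Omega_S$ is unchanged by a simultaneous translation of its variables.

**4.1. Lemma.** *a) Let $D_p$, $p\in S$, be numbers with sum zero, and put $D(A)=\sum_{p\in A}D_p$. Then*

$$\Big(\sum_{p\in S}D_p\sigma_p\Big)\,\Omega_S=\frac12\sum_{\emptyset\ne A\subsetneq S}D(A)\,[\Omega_A,\Omega_{S\setminus A}].\tag{4.1}$$

*b) $\Omega_S$ lies in $\mathfrak g_{\alpha_S}\otimes\mathcal R$. In particular it is zero unless $\alpha_S$ is a root.*

*Proof:* a) For each ordering, summation by parts gives

$$\sum_pD_p\sigma_p=\sum_{k=1}^{r-1}(D_{p_1}+\dots+D_{p_k})(\sigma_{p_k}-\sigma_{p_{k+1}}).$$

The $k$-th term cancels one denominator and cuts the ordering in two. So the left side of (4.1) is $\sum_AD(A)\,\Omega_A\Omega_{S\setminus A}$. Now use $D(S\setminus A)=-D(A)$.

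b) By (4.1) and induction on $r$, the values of $\Omega_S$ lie in $\mathfrak g$. They have weight $\alpha_S$. The pole along $\sigma_p=\sigma_q$ is at most simple, and only orderings in which $p$ and $q$ are neighbours contribute to it. If $e_p$ and $e_q$ commute, these contributions cancel in pairs under the exchange of $p$ and $q$. They do commute unless $p$ and $q$ belong to adjacent vertices. ∎

For disjoint subsets $A,B\subseteq V$ put

$$L_{A,B}=\sum_{p\in A,\ q\in B}\frac{(\alpha_p|\alpha_q)}{\sigma_p-\sigma_q}.$$

This is additive in $A$ and in $B$, and $L_{B,A}=-L_{A,B}$.

**4.2. Lemma.** *Let $\gamma$ be a positive root of height less than $r$, and let $y\in\mathfrak g_{-\gamma}$. Then*

$$[y,\Omega_S]=-\sum_{A\subset S,\ \alpha_A=\gamma}(y|\Omega_A)\,L_{A,S\setminus A}\;\Omega_{S\setminus A}.\tag{4.2}$$

*Proof:* We use induction on the height of $\gamma$, for all $S$ at once. First let $y=f_v$. We have

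$$[f_v,e_{p_1}\cdots e_{p_r}]=-\sum_{k:\ p_k\in V_v}e_{p_1}\cdots\widehat{e_{p_k}}\cdots e_{p_r}\Big(\alpha_v^\vee+\sum_{j>k}(\alpha_v|\alpha_{p_j})\Big).$$

Fix $p\in S\cap V_v$ and an ordering $(q_1,\dots,q_{r-1})$ of $S\setminus\{p\}$, and put $u_j=(\sigma_p-\sigma_{q_j})^{-1}$. There are $r$ places at which $p$ can be inserted. From left to right, insertion multiplies the rational coefficient of the ordering by

$$u_1,\quad u_2-u_1,\quad\dots,\quad u_{r-1}-u_{r-2},\quad-u_{r-1}.$$

These numbers have sum zero, so $\alpha_v^\vee$ drops out. Their sum over the places to the left of $q_j$ is $u_j$. So the coefficient of the ordering gets multiplied by $-\sum_j(\alpha_p|\alpha_{q_j})u_j$, which proves (4.2) for $y=f_v$.

For the induction step it suffices to treat $y=[y_1,y_2]$, where (4.2) is known for $y_1$ and $y_2$. Apply it twice to $[y_1,[y_2,\Omega_S]]-[y_2,[y_1,\Omega_S]]$. The result is a sum over decompositions $S=A_1\sqcup A_2\sqcup B$, with $A_1,A_2$ of the appropriate weights. Its terms are $(y_1|\Omega_{A_1})(y_2|\Omega_{A_2})\,\Omega_B$ times

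$$L_{A_2,A_1\cup B}\,L_{A_1,B}-L_{A_1,A_2\cup B}\,L_{A_2,B}=-L_{A_1,A_2}\,L_{A_1\cup A_2,B}.$$

On the other hand, if $A$ has weight $\gamma$, then (4.2) for $y_2$ and $A$ gives

$$(y|\Omega_A)=(y_1|[y_2,\Omega_A])=\sum_{A=A_1\sqcup A_2}(y_1|\Omega_{A_1})(y_2|\Omega_{A_2})\,L_{A_1,A_2}.$$

Collecting the terms with $A_1\cup A_2=A$ now yields (4.2) for $y$. ∎

For $0<\gamma<\nu$ choose dual bases $x_j$ of $\mathfrak g_\gamma$ and $y_j$ of $\mathfrak g_{-\gamma}$, and define

$$C_\gamma:\mathfrak g_\nu\to\mathfrak g_\nu,\qquad C_\gamma z=\sum_j[x_j,[y_j,z]].$$

If $\gamma$ is not a root, then $C_\gamma=0$. For $\gamma>0$ we also put $\Omega^\gamma=\sum_{\alpha_A=\gamma}\Omega_A$, an empty sum being zero. We abbreviate $L_{A,V\setminus A}$ to $L_A$.

**4.3. Corollary.** *For $0<\gamma<\nu$ we have*

$$\sum_{\alpha_A=\gamma}L_A\,[\Omega_A,\Omega_{V\setminus A}]=-C_\gamma\Omega_V,\tag{4.3}$$

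$$\sum_{\alpha_A=\gamma}L_A\,\Omega_A=\sum_{v\in I}\,[f_v,\Omega^{\gamma+\alpha_v}].\tag{4.4}$$

*Proof:* For (4.3), apply (4.2) to $S=V$ and $y=y_j$, and use $\sum_j(y_j|\Omega_A)x_j=\Omega_A$. By (4.2) for $y=f_v$, the right side of (4.4) is $-\sum L_{\{p\},A}\Omega_A$, summed over all $A$ of weight $\gamma$ and all $p\notin A$. This is the left side. ∎

## 5. The differential equations

First we remove the Gaussian factors.

**5.1. Lemma.** *For every $R\in\mathcal R$, the limit $\mathcal I[R]=\lim\mathcal I_\varepsilon[R]$ exists as a distribution on $U$ when $\varepsilon\in(0,1]^I$ tends to zero in any manner.*

*Proof:* Let $\psi\in C_c^\infty(U)$ and put $\tilde\psi(t)=\int\psi(\zeta)\exp(\sum\zeta_p\sigma_p)\,d\zeta$. We have to find the limit of

$$\int\tilde\psi\,R\,\Phi\,G_\varepsilon\,dt,\qquad G_\varepsilon=\exp\Big(-\sum_p\varepsilon_pt_p^2\Big).$$

For nonempty $A\subseteq V$ consider the open cone

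$$Z_A=\{t\mid\ |t_p|>\eta\|t\|\text{ and }|t_p-t_q|>\eta\|t\|\text{ for all }p\in A,\ q\notin A\},$$

where for $A=V$ only the first condition is imposed. For small $\eta>0$ these cones cover $\mathbb R^V\setminus\{0\}$. Indeed, mark $0$ and all the $t_p$ on the real line and take a longest gap between consecutive marks. Then let $A$ be the set of those $p$ which this gap separates from $0$.

Choose a smooth partition of unity $1=\chi_\emptyset+\sum_A\chi_A$ with the following properties. The function $\chi_\emptyset$ has compact support. Each other $\chi_A$ is supported in $Z_A\cap\{\|t\|\ge1\}$ and is homogeneous of degree zero for large $\|t\|$.

The term with $\chi_\emptyset$ clearly converges. For the term with $\chi_V$, let $p$ be the only element of $V_o$. Then $\tilde\psi$ decreases rapidly in $t_p$, uniformly in the other variables. On $Z_V$ it therefore decreases rapidly in $\|t\|$. Since $R\Phi$ has polynomial growth, this term converges too.

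Now let $\emptyset\ne A\neq V$ and put $\partial_A=\sum_{p\in A}\partial_p$. Since $\zeta(\alpha_A)$ has no zero on $U$, we have for every $k$

$$\tilde\psi=\partial_A^k\tilde\psi_k,\qquad\psi_k=\zeta(\alpha_A)^{-k}\psi,$$

and $\tilde\psi_k$ is bounded. We may assume that $R$ is a product of generators of $\mathcal R$. Then $F=\chi_AR\,\Phi\,G_\varepsilon$ is a product of factors of two kinds.

- Some factors involve only variables outside $A$, or only a difference of two variables in $A$. They are constant in the direction $\partial_A$ and have polynomial growth.
- All other factors are smooth on the support of $\chi_A$, and each application of $\partial_A$ improves their bound there by a factor $\|t\|^{-1}$. For the Gaussian factors this holds uniformly in $\varepsilon$, since the $k$-th derivative of $e^{-\varepsilon u^2}$ is $O(|u|^{-k})$ uniformly in $\varepsilon$.

Thus $\partial_A^kF=O(\|t\|^{k_0-k})$ uniformly in $\varepsilon$, with $k_0$ independent of $k$. We integrate by parts $k>k_0+n$ times and apply dominated convergence. All estimates involve only finitely many derivatives of $\psi$, so the limit is a distribution. ∎

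We extend $\mathcal I$ linearly to vector valued functions. For $D\in\mathbb R^I$ let $\partial_D=\sum D_v\,\partial/\partial\zeta_v$. Differentiation under the integral sign gives

$$\partial_D\,\mathcal I[R]=\mathcal I\Big[\Big(\sum_pD_p\sigma_p\Big)R\Big].\tag{5.1}$$

**5.2. Lemma.** *Let $0<\gamma\le\nu$. For each $A\subseteq V$ of weight $\gamma$ let $R_A\in\mathcal R$ satisfy $\partial_AR_A=0$. Assume that $\sum_AL_AR_A$ lies in $\mathcal R$. Then*

$$\zeta(\gamma)\;\mathcal I\Big[\sum_AR_A\Big]=-\theta\;\mathcal I\Big[\sum_AL_AR_A\Big].$$

*Proof:* Apply $\partial_A$ to the integrand of $\mathcal I_\varepsilon[R_A]$. This integrand is absolutely continuous on almost every line in the direction $\partial_A$. Its derivative is integrable, since $|t_p-t_q|^{2\theta-1}$ is locally integrable. So the derivative has integral zero. By (3.1) we have $\partial_A\Phi=\theta L_A\Phi$, because the terms with $p,q\in A$ cancel. Therefore

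$$\zeta(\gamma)\,\mathcal I_\varepsilon[R_A]+\theta\,\mathcal I_\varepsilon[L_AR_A]+2\sum_{p\in A}\varepsilon_p\,\mathcal I_\varepsilon[(\sigma_p-h_p)R_A]=0.$$

The middle term is defined by the same absolutely convergent integral as before. Now sum over $A$ and let $\varepsilon\to0$. By Lemma 5.1 the last term tends to zero. ∎

For $\zeta\in U_0$ we define a linear form on $\mathfrak g_\nu$ by

$$\ell_\zeta(z)=\sum_{(v_1,\dots,v_{n-1})}\frac{\big(f_o\,\big|\,[f_{v_{n-1}},[\dots,[f_{v_1},z]\dots]]\big)}{\zeta_{v_1}(\zeta_{v_1}+\zeta_{v_2})\cdots(\zeta_{v_1}+\dots+\zeta_{v_{n-1}})}.$$

The sum is over all sequences of vertices with $\alpha_{v_1}+\dots+\alpha_{v_{n-1}}=\nu-\alpha_o$. We can now state the main result.

**5.3. Theorem.** *Let $\theta>0$.*

*a) As distributions on $U$, the functions $K_\varepsilon$ converge for $\varepsilon\to0$ to $K(\zeta)\,\delta(\zeta(\nu))$, where $K$ is a real analytic function on $U_0$.*

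*b) There is a real analytic function $\Psi:U_0\to\mathfrak g_\nu$ such that, for every $D\in\mathbb R^I$ with $D(\nu)=0$,*

$$\partial_D\Psi=\frac\theta2\sum_{0<\gamma<\nu}\frac{D(\gamma)}{\zeta(\gamma)}\,C_\gamma\Psi,\tag{5.2}$$

*and such that*

$$K=\theta^{\,n-1}\,\ell_\zeta(\Psi).\tag{5.3}$$

*c) Fix $a^1,\dots,a^{m-1}$. On the set of all $c$ for which $\zeta\in U$ we have*

$$\mu=M_N^{-2}\,\frac{\Delta(c)}{\prod_{s<m}\Delta_\theta(a^s)}\;K(\zeta)\;\delta\Big(\sum_{s<m}|a^s|-|c|\Big)\,dc.$$

*Proof:* Let $R\in\mathcal R$ be invariant under simultaneous translation of all variables. Lemma 5.2 with $\gamma=\nu$ gives $\zeta(\nu)\mathcal I[R]=0$. Hence

$$\mathcal I[R]=\kappa\;\mathcal I_0[R]\;\delta(\zeta(\nu))$$

for a unique distribution $\mathcal I_0[R]$ on $U_0$, where $\kappa$ is the constant of Proposition 3.3. We put

$$K=\mathcal I_0[1],\qquad\Psi=\mathcal I_0[\Omega_V].$$

By Lemma 5.1 the limit defining $\mathcal I[1]$ may be taken in the order used in Proposition 3.3, with $\varepsilon_*\to0$ last. This proves a), except for analyticity.

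Let $D(\nu)=0$. By (5.1) and (4.1),

$$\partial_D\Psi=\frac12\sum_{0<\gamma<\nu}D(\gamma)\;\mathcal I_0\Big[\sum_{\alpha_A=\gamma}[\Omega_A,\Omega_{V\setminus A}]\Big].$$

The function $[\Omega_A,\Omega_{V\setminus A}]$ is killed by $\partial_A$. By Lemma 5.2 and (4.3), the expression $\mathcal I_0[\cdots]$ belonging to $\gamma$ equals $\theta\,\zeta(\gamma)^{-1}C_\gamma\Psi$. This is (5.2).

Equation (5.2) expresses every first derivative of $\Psi$ through $\Psi$ itself. So if $\Psi$ lies locally in some Sobolev space, it lies in the next one, and hence $\Psi$ is smooth. Along the rays through a point, (5.2) is a linear ordinary differential equation which depends analytically on the direction. So $\Psi$ is analytic.

Next put $\Psi^\gamma=\mathcal I_0[\Omega^\gamma]$. Then $\Psi^\nu=\Psi$ and $\Psi^{\alpha_o}=Ke_o$. On $U_0$ we have $-\zeta(\gamma)=\zeta(\nu-\gamma)$. Hence Lemma 5.2 and (4.4) give

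$$\Psi^\gamma=\frac{\theta}{\zeta(\nu-\gamma)}\sum_v\,[f_v,\Psi^{\gamma+\alpha_v}]\qquad(0<\gamma<\nu).$$

Starting from $\gamma=\alpha_o$, we apply this $n-1$ times and pair with $f_o$. This gives (5.3). In particular $K$ is analytic.

Finally, test both sides of c) against a function of $c$ with small support. By a), the results agree as distributions in $a^1,\dots,a^{m-1}$, with the multiplicities kept fixed. Both are continuous in these variables, so they agree pointwise. ∎

**5.4. Corollary.** *Let $r=\dim\mathfrak g_\nu$. The following hold for every $\theta>0$.*

*a) If $\nu$ is not a root, then $K=0$.*

*b) If $r=1$, for instance if $\nu$ is a real root, then the $C_\gamma$ are scalars. Let $z$ span $\mathfrak g_\nu$. On each component of $U_0$, the function $K$ is a constant multiple of $\ell_\zeta(z)\prod_{0<\gamma<\nu}|\zeta(\gamma)|^{\theta C_\gamma/2}$.*

*c) Any $r+1$ partial derivatives of $K$ satisfy a nontrivial linear relation with rational coefficients. The same relation holds on all components of $U_0$.*

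*Proof:* Parts a) and b) are immediate from (5.2) and (5.3). The same formulas show that each derivative of $K$ has the form $\ell'(\Psi)$, where $\ell'$ is a rational function of $\zeta$ with values in $\mathfrak g_\nu^*$. This gives c). ∎

## 6. The residues

Let $x\mapsto x^\dagger$ be the antilinear antiautomorphism of $\mathfrak g$ which exchanges $e_v$ and $f_v$. We need two facts from [Ka, §§11.6–11.7]. First, the Hermitian form $\langle x,z\rangle=(x^\dagger|z)$ is positive definite on every root space. Secondly, on $\mathfrak g_\nu$ we have

$$\sum_{0<\gamma<\nu}C_\gamma=2n-(\nu|\nu).\tag{6.1}$$

**6.1. Proposition.** *Let $B_\gamma:\mathfrak g_\gamma\otimes\mathfrak g_{\nu-\gamma}\to\mathfrak g_\nu$ be the Lie bracket. Then $C_\gamma=B_\gamma B_\gamma^*$. In particular, $C_\gamma$ is positive semidefinite and $C_\gamma=C_{\nu-\gamma}$.*

*Proof:* Take the basis $x_j$ to be orthonormal. Then $y_j=x_j^\dagger$, and $\operatorname{ad}x_j^\dagger$ is adjoint to $\operatorname{ad}x_j$. Hence $B_\gamma^*z=\sum_jx_j\otimes[y_j,z]$. The maps $B_\gamma$ and $B_{\nu-\gamma}$ differ only by a sign and the exchange of the two factors. ∎

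**6.2. Corollary.** *The function $\Psi$ is homogeneous of degree $\theta E$, where $E=n-\frac12(\nu|\nu)$. Let $\zeta$ and $\zeta'$ lie in the same component of $U_0$. Let $\rho>0$ satisfy $\zeta'(\gamma)/\zeta(\gamma)\le\rho$ whenever $C_\gamma\ne0$. Then*

$$\|\Psi(\zeta')\|\le\rho^{\theta E}\,\|\Psi(\zeta)\|.$$

*Proof:* Homogeneity follows from (5.2) and (6.1). Now move along the segment from $\zeta'$ to $\rho\zeta$. There each nonzero $C_\gamma$ has a nonnegative coefficient in (5.2). By Proposition 6.1, $\|\Psi\|^2$ does not decrease. ∎

Now we turn to the case of the introduction: $m=3$, and each spectrum has distinct entries. Let $r_N=\dim\mathfrak g_\nu$ be the rank of the system, and put $r_1=1$.

Let $\gamma$ be an element of the root lattice with $\gamma_*=k$. Write its coefficients along the $s$-th leg, from the free end to the centre, as the partial sums of a sequence $g^s_1,\dots,g^s_N$. We call the $g_i^s$ the *increments* of $\gamma$. On each leg they have sum $k$. All increments of $\nu$ are $1$. One checks on simple roots that

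$$\zeta(\gamma)=\sum_{s,i}g_i^sa_i^s,\qquad(\gamma|\gamma')=\sum_{s,i}g^s_i\,g'^{\,s}_i-kk'.\tag{6.2}$$

Let $I_1,I_2,I_3$ be subsets of $\{1,\dots,N\}$ of the same size. We denote by $\gamma(I_1,I_2,I_3)$ the element whose increments are the indicator functions of these sets.

**6.3. Theorem.** *Let $m=3$, and let each spectrum have distinct entries.*

*a) If $C_\gamma\ne0$, then either $\gamma$ or $\nu-\gamma$ is a root supported on one leg, or $\gamma=\gamma(I_1,I_2,I_3)$ for sets of size $k$ with $0<k<N$. In the first case the pole of (5.2) is a wall $a^s_i=a^s_j$. In the second case it is the hyperplane $\sum_s\sum_{i\in I_s}a_i^s=0$.*

*b) For every such $\gamma=\gamma(I_1,I_2,I_3)$, the operator $C_\gamma$ is $k(N-k)$ times an orthogonal projection of rank $r_kr_{N-k}$.*

*Proof:* The reflections belonging to one leg permute the increments on that leg and fix $\gamma_*$. A root with $\gamma_*>0$ therefore stays positive under them. Any increment can be moved to the free end, where it is a coefficient. So *all increments of a root with $\gamma_*>0$ are nonnegative.*

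a) If $C_\gamma\ne0$, then both $\gamma$ and $\nu-\gamma$ are roots. If one of them has coefficient $0$ at the centre, it lies on one leg, since roots have connected support. Otherwise both have nonnegative increments, and so those of $\gamma$ are $0$ or $1$. The poles are read off from (6.2).

b) On every leg, $\nu-2\gamma$ has increments $\pm1$, and both signs occur. If $N\ne2k$, the statement in italics shows that neither $\nu-2\gamma$ nor its negative is a root. If $N=2k$, its support meets all three legs but not the centre, so again it is not a root. It is not zero either. Hence $[\mathfrak g_{-\gamma},\mathfrak g_{\nu-\gamma}]=0$.

Let $x\in\mathfrak g_\gamma$, $y\in\mathfrak g_{-\gamma}$ and $z\in\mathfrak g_{\nu-\gamma}$. Using (6.2), we get

$$[y,[x,z]]=[[y,x],z]=-(y|x)\,(\gamma|\nu-\gamma)\,z=k(N-k)\,(y|x)\,z.$$

This says that $B_\gamma^*B_\gamma=k(N-k)$. So $C_\gamma/k(N-k)$ is an orthogonal projection of rank $\dim\mathfrak g_\gamma\cdot\dim\mathfrak g_{\nu-\gamma}$.

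Finally, permute the increments so that each $I_s$ becomes $\{N-k+1,\dots,N\}$. This does not change the multiplicity of $\gamma$, and it turns $\gamma$ into the element $\nu$ of the subdiagram belonging to spectra of length $k$. Hence $\dim\mathfrak g_\gamma=r_k$. In the same way $\dim\mathfrak g_{\nu-\gamma}=r_{N-k}$. ∎

**Remark:** All $r_N$ are positive, so each hyperplane in b) really is a pole. For $N=2$ see Example 1 below. For $N\ge3$ we have $(\nu|\alpha_*)=3-N\le0$ and $(\nu|\alpha_v)=0$ for $v\ne*$. So $\nu$ is an imaginary root by [Ka, Theorem 5.4].

**Examples:** 1. *The case $N=2$.* Here $\nu$ is the highest root of $D_4$. There are four pairs of roots $\{\gamma,\nu-\gamma\}$, and $C_\gamma=1$ for each of them. The four linear forms $\zeta(\gamma)$ are proportional to the factors in Heron's formula. So $\Psi$ is a multiple of the $2\theta$-th power of the area of the triangle.

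2\. *The case $N=3$.* Here $\nu$ is the null root of $E_6^{(1)}$, and $\mathfrak g_\nu$ is a copy of the Cartan subalgebra of $E_6$. The pairs of roots $\{\gamma,\nu-\gamma\}$ correspond to the $36$ positive roots of $E_6$. In the loop realization one finds $C_\gamma=1-s_\gamma$, where $s_\gamma$ is the reflection. So

$$d\Psi=\theta\sum_{\gamma>0}\frac{d\zeta(\gamma)}{\zeta(\gamma)}\,(1-s_\gamma)\Psi.$$

The $36$ poles are the $9$ walls $a^s_i=a^s_j$ and the $27$ hyperplanes $a^1_i+a^2_j+a^3_k=0$. The system is equivariant under the whole Weyl group of $E_6$, which mixes the two kinds.

We return to arbitrary $m$ and arbitrary multiplicities. After the substitution $\sigma\mapsto\theta\sigma$, the saddle points of the integrand of section 3 are the solutions $\sigma\in\mathbb C^V$ of

$$\zeta_p+\sum_{q\ne p}\frac{(\alpha_p|\alpha_q)}{\sigma_p-\sigma_q}=0\qquad(p\in V).\tag{6.3}$$

Here we require $\sigma_p\ne\sigma_q$ whenever $(\alpha_p|\alpha_q)\ne0$, and the other terms are omitted. The last theorem is the usual Bethe ansatz argument, combined with Proposition 6.1.

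**6.4. Theorem.** *Let $\zeta\in U_0$ and let $\sigma$ be any complex solution of (6.3). Then $\ell_\zeta(\Omega_V(\sigma))=1$. Moreover, the centres of mass $\nu_v^{-1}\sum_{p\in V_v}\sigma_p$, $v\in I$, all have the same imaginary part.*

*Proof:* Summing (6.3) over $p\in A$ gives $L_A(\sigma)=-\zeta(\alpha_A)$. Hence evaluation at $\sigma$ obeys the rule of Lemma 5.2, with $\theta=1$. The derivation of (5.3) used only this rule, so it gives $\ell_\zeta(\Omega_V(\sigma))=1$. In particular $\Omega_V(\sigma)\neq0$.

Let $D\in\mathbb R^I$ with $D(\nu)=0$. By (4.1) and (4.3),

$$\frac12\sum_{0<\gamma<\nu}\frac{D(\gamma)}{\zeta(\gamma)}\,C_\gamma\,\Omega_V(\sigma)=\Big(\sum_pD_p\sigma_p\Big)\,\Omega_V(\sigma).$$

The operator on the left is Hermitian. So $\sum_pD_p\sigma_p$ is real for all such $D$, which is the second assertion. ∎

**Remark:** Along a smooth family of saddle points, $\sum_pD_p\sigma_p$ is the derivative of the critical value in the direction $D$. So no such family has an exponential factor which oscillates as the spectra vary. This is consistent with the conjectured positivity of $K$, but it does not prove it.
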